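\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\Se}{\Sigma_{\mathrm{ell}}}
\newcommand{\Sh}{\Sigma_{\mathrm{hyp}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Actions classify parabolic orbits and cuspidal tori]{A short proof that action variables classify parabolic orbits and cuspidal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bolsinov, Guglielmi and Kudryavtseva proved that action variables are complete symplectic invariants of parabolic orbits and cuspidal tori in real-analytic integrable systems with two degrees of freedom. We give a short elementary proof. An Abel transform turns the equation arising in Moser's method into a question of divisibility by a cubic polynomial, and this question is settled by permuting the three roots.
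\end{abstract}

\maketitle

\section{Introduction}

Let $H$ and $F$ be Poisson commuting functions, independent almost everywhere, on a symplectic manifold $(M^4,\Omega)$. The connected components of the level sets of the momentum map $\cF=(H,F)$ are the fibers of a singular Lagrangian fibration. A diffeomorphism between two such fibrations is \emph{fiberwise} if it takes fibers to fibers. All manifolds, functions, forms and maps in this paper are real-analytic, and Hamiltonian vector fields are defined by $i_{X_G}\Omega=-dG$.

The simplest degenerate singularity of such a fibration is a parabolic orbit, at which a family of elliptic periodic orbits meets a family of hyperbolic ones. Its model is the circle $x=y=\lambda=0$ in $\R^3\times S^1$, with
$$
H=x^2+y^3+\lambda y,\qquad F=\lambda .
$$
A compact fiber whose singular points form one parabolic orbit is called a cuspidal torus. For the topology of these singularities see \cite{Kal,EG}.

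The model does not determine the symplectic structure. Bolsinov, Guglielmi and Kudryavtseva \cite[Theorems 5.6 and 6.2]{BGK} showed that the missing information is exactly the action variables:

\smallskip
{\it Two parabolic orbits, or two cuspidal tori, have fiberwise symplectomorphic neighborhoods if and only if some diffeomorphism of the bases matches their bifurcation diagrams and their actions.}
\smallskip

Three approaches to this theorem are known. The original one treats the level $\lambda=0$ by Fran\c coise's decomposition of $2$-forms \cite{Fr} and hypergeometric asymptotics. It then recovers a second, complex, period from the logarithmic singularity at the hyperbolic orbits, and extends a complexified map across the critical set by Riemann's theorem. Kudryavtseva and Martynchuk \cite{KM2} regard Moser's method as a linear partial differential equation and establish the regularity of a solution; their work also covers the $C^\infty$ case. The third approach \cite{KM2,K} starts from the symplectic normal form at a parabolic point, which rests on the theorem of Varchenko and Givental \cite{VG} on period mappings (see also \cite{Ga}).

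We prove both parts of the theorem (Theorems \ref{th:orbit} and \ref{th:torus}) with no asymptotics, complex cycles or period mappings, and with no separate analysis of elliptic, hyperbolic and parabolic points. The main step is Proposition \ref{pr:key}. Multiplying Taylor coefficients by Wallis integrals turns the Hamiltonian vector field into $\partial/\partial y$. Moser's equation then asks for a primitive that is divisible by $y^3+\lambda y-h$. Equality of actions says that the remainder of this division, a quadratic polynomial, has equal values at two roots of the cubic. By symmetry it has equal values at all three, so it is constant and can be discarded.

We quote four results: the Liouville theorem, the Weierstrass division theorem, the classical normal form of a deformation of $x^2+y^3$, and Zung's theorem on the circle action, which is needed to define the actions. No statement of \cite{BGK} is used.

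Several ideas are borrowed. The use of Moser's method \cite{Mo} for such problems goes back to \cite{CV,Fr}, and the removal of the odd part in Section \ref{s:red} is as in \cite{KM2}. Reading the normal form off the bifurcation diagram, and extending a symplectomorphism by the flows, are ideas of \cite{BGK}. Our transform is Abel's half-integration, or, in singularity theory, the addition of a square \cite{AVG}. Integral equations of this type appear in the smooth classification of $A_k$ Hamiltonians \cite{MV}. The vanishing of hyperelliptic integrals was related to that of the zero-dimensional integrals of \cite{GM} in \cite{CM,GP}. What we add is identity \eqref{eq:intertwine}, which transforms Moser's equation itself and not only its periods, and the resulting solution by a single division.

\section{Parabolic orbits. Normal form of the momentum map}

Let $P$ be a point with $dF(P)\ne0$ and $dH(P)=k\,dF(P)$. We assume $\cF(P)=0$ and write $H_0=H|_{\{F=0\}}$.

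\begin{defn}[\cite{EG,BGK}]\label{def}
The point $P$ and its orbit are \emph{parabolic} if
\begin{itemize}
\item[(i)] $d^2H_0(P)$ has rank $1$;
\item[(ii)] the cubic form $d^3H_0(P)$ is not identically zero on $\ker d^2H_0(P)$;
\item[(iii)] $d^2(H-kF)(P)$ has rank $3$.
\end{itemize}
\end{defn}

From now on $\gamma_0$ is a closed parabolic orbit through $P$, and $N$ is a small three-dimensional transversal to it at $P$. We call the germ $(\R^2,0)$ of the target of $\cF$ the \emph{base}, and regard functions on it also as functions near $\gamma_0$. The critical values form the bifurcation diagram $\Sigma$. Its branches $\Se$ and $\Sh$ are the images of the elliptic and the hyperbolic orbits.

We use the following classical fact, which is the Morse lemma with parameters combined with the versality of $y^3+by+a$ \cite[Vol.~I]{AVG}. If $G(x,y,0)$ has a critical point of type $A_2$ at the origin, with critical value $0$, then a local change of $(x,y)$ depending on $F$ brings $G(x,y,F)$ to the form
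\begin{equation}\label{eq:versal}
G=\varepsilon\bigl(x^2+y^3+b(F)y\bigr)+a(F),\qquad \varepsilon=\pm1,\quad a(0)=b(0)=0 .
\end{equation}

\begin{lemma}\label{le:nf}
Let $(G,J)$ be any coordinates on the base, centered at $0$, with $dJ(P)\neq0$. Then there are coordinates $(x,y,J)$ on $N$, centered at $P$, in which
$$
G=\varepsilon\bigl(x^2+y^3+b(J)y\bigr)+a(J),\qquad \varepsilon=\pm1,\quad b(0)=0,\quad b'(0)\ne0 .
$$
The sign $\varepsilon$ and the germs $a,b$ are determined by the curves $\Se,\Sh$ in the $(G,J)$-plane.
\end{lemma}

\begin{proof}
Both $H$ and $F$ are constant along $X_F$, so conditions (i)--(iii) can be read on $N$. Choose coordinates $(x,y,F)$ on $N$ with $\partial_y\in\ker d^2H_0(P)$, and give them the weights $3,2,4$. The conditions say that
\begin{equation}\label{eq:weights}
H-kF=A_1x^2+A_2y^3+A_3Fy+(\text{weight}>6),\qquad A_1A_2A_3\neq0;
\end{equation}
note that the Hessian determinant of \eqref{eq:weights} is $-2A_1A_3^2$.

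Define $k'$ by $dG(P)=k'dJ(P)$. Taylor expansion in the base coordinates $(H-kF,F)$ gives, with non-zero constants $c,c'$,
$$
J=cF+(\text{weight}\ge6),\qquad G-k'J=c'(H-kF)+(\text{weight}\ge8).
$$
Hence $G-k'J$ again has the form \eqref{eq:weights} in the coordinates $(x,y,J)$. In particular \eqref{eq:versal} applies with parameter $J$, and $b'(0)\ne0$ because the Hessian is non-degenerate.

For $b(J)<0$ put $s=\sqrt{-b(J)/3}$. The critical points are $(x,y)=(0,s)$, which is elliptic, and $(0,-s)$, which is hyperbolic. Their critical values are $a-2\varepsilon s^3$ and $a+2\varepsilon s^3$. The sum and the difference of these values determine $\varepsilon$, $a$ and $b$ on one side of $J=0$, and hence on both sides by analyticity.
\end{proof}

\begin{lemma}\label{le:desc}
A function near $\gamma_0$ which is locally constant on the regular part of every level set of $\cF$ has the form $\chi\circ\cF$ near $\gamma_0$, with $\chi$ analytic.
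\end{lemma}

\begin{proof}
Take a point $Q\ne P$ close to $P$ on the curve $N\cap\cF^{-1}(0)=\{x^2+y^3=J=0\}$. At $Q$ the map $\cF$ is a submersion, so near $Q$ the function equals $\chi\circ\cF$ for a germ $\chi$ at $0$. This identity continues analytically along the curve to $P$, and then along $\gamma_0$.
\end{proof}

\section{The symplectic structure and the actions near a parabolic orbit}\label{s:act}

By Zung's theorem \cite{Z} (see also \cite{KM1}), \emph{near a parabolic orbit there is a function $I$, commuting with $H$ and $F$, whose Hamiltonian flow is a free circle action of period $2\pi$.}\footnote{The theorem in \cite{Z} gives a locally free action. Here it is free once made effective. Indeed, an element fixing $P$ acts on the plane $\ker dF(P)/T_P\gamma_0$. It preserves the area, the line $\ker d^2H_0$ and the non-zero cubic form on this line, so both eigenvalues are $1$. Its differential at $P$ is therefore unipotent. Since the element has finite order, it is the identity.} By Lemma \ref{le:desc}, $I$ is a function on the base. We take $I(0)=0$.

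\begin{proposition}\label{pr:coord}
Complete $I$ to coordinates $(G,I)$ on the base. There are coordinates $(h,\lambda)$ on the base, depending only on $G,I,\Se,\Sh$, in which $I=I(\lambda)$, and coordinates $(x,y,\lambda,\theta)$, $\theta\in\R/2\pi\Z$, near $\gamma_0=\{x=y=\lambda=0\}$ with the following properties. The function $h\circ\cF$, from now on denoted by $H$, is
$$
H=x^2+V(y,\lambda),\qquad V(y,\lambda)=y^3+\lambda y,
$$
and
\begin{equation}\label{eq:Omega}
\Omega=dI\wedge d\theta+\omega,\qquad \omega\equiv f(x,y,\lambda)\,dx\wedge dy \pmod{d\lambda},\qquad f>0,
\end{equation}
where $\omega$ is a closed $2$-form in the variables $x,y,\lambda$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{le:nf} with $J=I$, and put $h=\varepsilon(G-a(I))$, $\lambda=b(I)$. Extend $x,y$ from $N$ by the circle action, and let $\theta$ be the time measured from $N$. Then $X_I=\partial_\theta$. The form $\omega=\Omega-dI\wedge d\theta$ is closed and annihilated by $\partial_\theta$, so it is pulled back from $N$. Finally,
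\begin{equation}\label{eq:vol}
\Omega\wedge\Omega=2f\,dx\wedge dy\wedge dI\wedge d\theta .
\end{equation}
Thus $f\ne0$, and we make $f$ positive by changing the sign of $x$ if necessary.
\end{proof}

In these coordinates $\Sigma=\{27h^2+4\lambda^3=0\}$. It bounds the \emph{swallow-tail domain} $D=\{27h^2+4\lambda^3<0\}$, the side of $\Sigma$ that has zero angle at the cusp. We fix the sign of $I$ by requiring $I<0$ on $D$.

For $(h,\lambda)\in D$ the equation $V(y,\lambda)=h$ has three roots $y_1<y_2<y_3$. The curve $H=h$ then consists of an arc, lying over $y\le y_1$, and an oval, bounding the disc
$$
\Delta_{h,\lambda}=\{(x,y): y_2\le y\le y_3,\ H(x,y,\lambda)\le h\}.
$$
Outside the closure of $D$ there is one real root, and only the arc remains. Take $0<\delta\ll\rho\ll1$ and put
\begin{equation}\label{eq:U}
U=\{|H|<\delta,\ |\lambda|<\delta,\ y>-\rho\}.
\end{equation}
This is a small neighborhood of $\gamma_0$. In $U$, the level set over a point $\xi\notin\Sigma$ consists of the annulus $C_\xi=(\text{arc})\times S^1$ and, if $\xi\in D$, the \emph{narrow torus} $(\text{oval})\times S^1$. The actions of the narrow tori are $I$ and
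\begin{equation}\label{eq:Icirc}
I_\circ(h,\lambda)=\frac1{2\pi}\iint_{\Delta_{h,\lambda}}f\,dx\,dy .
\end{equation}

\begin{rem}\label{re:inv}
Both actions can be described without coordinates. Since $\Omega$ is exact in $U$ and the fibers are Lagrangian, Stokes' formula and \eqref{eq:Omega} give the following, up to sign. The number $2\pi I_\circ(\xi)$ is the symplectic area of any disc in $U$ bounded by a primitive cycle of the narrow torus. The number $2\pi I(\xi)$ is the area of any cylinder in $U$ joining $\gamma_0$ to a loop in $C_\xi$.
\end{rem}

\section{The reduced problem: one degree of freedom with a parameter}\label{s:red}

For a function $u(x,y,\lambda)$ write
$$
\{u,H\}=u_xH_y-u_yH_x=V_y\,u_x-2x\,u_y,
$$
so that $du\wedge dH\equiv\{u,H\}\,dx\wedge dy\pmod{d\lambda}$.

\begin{proposition}\label{pr:key}
Let $g(x,y,\lambda)$ be an analytic germ at the origin such that
\begin{equation}\label{eq:zero}
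\iint_{\Delta_{h,\lambda}}g\,dx\,dy=0\qquad\text{for all small }(h,\lambda)\in D .
\end{equation}
Then $g=\{u,H\}$ for some analytic germ $u(x,y,\lambda)$.
\end{proposition}

\begin{proof}
The part of $g$ that is odd in $x$ has the form $x\,m(x^2,y,\lambda)$. It contributes nothing to \eqref{eq:zero}, and it equals $\{u,H\}$ for
$$
u=-\frac12\int_0^y m\bigl(H(x,y,\lambda)-V(\eta,\lambda),\eta,\lambda\bigr)\,d\eta .
$$
So we may assume that $g=\sum_{j\ge0}g_j(y,\lambda)\,x^{2j}$.

\smallskip
\emph{Step 1: the transform.} The Wallis integrals $c_j=\int_{-1}^1t^{2j}(1-t^2)^{-1/2}dt$ satisfy
\begin{equation}\label{eq:wallis}
(2j+1)\,c_j=(2j+2)\,c_{j+1},\qquad \frac2{2j+1}\le c_j\le\pi .
\end{equation}
Put $w=h-V(y,\lambda)$. Then $(y,w,\lambda)$ are coordinates in the space of the variables $(y,h,\lambda)$. Define
$$
(\cA g)(y,h,\lambda)=\sum_{j\ge0}c_j\,g_j(y,\lambda)\,w^j .
$$
By \eqref{eq:wallis}, multiplying or dividing the coefficients of a power series by $c_j$ does not affect its convergence. So $\cA g$ is analytic, and $\cA$ is injective on even germs.

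Let $\partial_y$ denote the derivative at fixed $h,\lambda$, so that $\partial_yw=-V_y$. For an odd germ $u=\sum u_j(y,\lambda)\,x^{2j+1}$ we have
$$
\{u,H\}=\sum_{j\ge0}\Bigl((2j+1)\,V_y\,u_j\,x^{2j}-2(\partial_yu_j)\,x^{2j+2}\Bigr),
$$
and the recurrence in \eqref{eq:wallis} gives
\begin{equation}\label{eq:intertwine}
\cA\{u,H\}=\partial_y\Bigl(-2\sum_{j\ge0}c_{j+1}\,u_j\,w^{j+1}\Bigr).
\end{equation}
As $u$ varies, the expression in parentheses runs through all analytic germs divisible by $w$. It therefore suffices to show that \emph{$\cA g$ has a primitive in $y$ which is divisible by $w$.}

\smallskip
\emph{Step 2: the hypothesis.} Let $K(y,h,\lambda)$ be any analytic germ with $\partial_yK=\cA g$. For $w>0$, the substitution $x=t\sqrt w$ shows that
$$
\cA g=\int_{-\sqrt w}^{\sqrt w}\frac{g\,dx}{\sqrt{w-x^2}} .
$$
Since $w-x^2=h-H$, for $(h,\lambda)\in D$ we obtain
\begin{equation}\label{eq:K}
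K(y_3,h,\lambda)-K(y_2,h,\lambda)=\iint_{\Delta_{h,\lambda}}\frac{g\,dx\,dy}{\sqrt{h-H}} ,
\end{equation}
and the integral converges absolutely. The sublevel sets of $H$ in $\Delta_{h,\lambda}$ are the discs $\Delta_{h',\lambda}$ with $h'\le h$. By \eqref{eq:zero}, the image under $H$ of the signed measure $g\,dx\,dy$ on $\Delta_{h,\lambda}$ is zero. The weight in \eqref{eq:K} is a function of $H$, so \eqref{eq:K} vanishes.

\smallskip
\emph{Step 3: division.} The Weierstrass division theorem \cite{GR}, applied to the polynomial $-w=y^3+\lambda y-h$, gives
$$
K=w\,q+r,\qquad r=r_0(h,\lambda)+r_1(h,\lambda)\,y+r_2(h,\lambda)\,y^2,
$$
with $q$ and the $r_i$ analytic. By Step 2, $r(y_2)=r(y_3)$ on $D$.

Now take the roots as independent variables in the plane $y_1+y_2+y_3=0$, with
$$
h=y_1y_2y_3,\qquad \lambda=y_1y_2+y_2y_3+y_3y_1 .
$$
The analytic identity $r(y_2)=r(y_3)$ holds near the origin in the open sector $y_1<y_2<y_3$, hence in a full neighborhood of the origin. Since $h$ and $\lambda$ are symmetric, we may permute the roots in it, which gives $r(y_1)=r(y_2)=r(y_3)$. A polynomial of degree at most two with equal values at three points is constant. So $r_1=r_2=0$ on $D$, and hence identically. Thus $wq=K-r_0$ is the required primitive.
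\end{proof}

\begin{rem}
The integral \eqref{eq:K} is the period of $g\,dx\wedge dy\wedge dz$ over the vanishing sphere of $x^2+z^2+V=h$. The square root in the elliptic integrals disappears because this sphere is a surface of revolution. Analyticity is essential in Step 3, and we make no claim about the $C^\infty$ case.
\end{rem}

\section{Symplectic classification of parabolic orbits}

Consider a second system with a parabolic orbit, and mark its data with tildes. The actions of both systems are normalized as in Section \ref{s:act}: they vanish at the cusp, and $I<0<I_\circ$ on the swallow-tail domain. Maps are germs along $\gamma_0$ which take $\gamma_0$ to $\wt\gamma_0$.

\begin{thm}[{\cite[Theorem 5.6]{BGK}}]\label{th:orbit}
The orbits $\gamma_0$ and $\wt\gamma_0$ have fiberwise symplectomorphic neighborhoods if and only if there is a diffeomorphism $\phi$ between the bases such that
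\begin{equation}\label{eq:cond}
\phi(\Se)=\wt\Sigma_{\mathrm{ell}},\quad \phi(\Sh)=\wt\Sigma_{\mathrm{hyp}},\qquad
I=\wt I\circ\phi,\quad I_\circ=\wt I_\circ\circ\phi\ \text{ on }D .
\end{equation}
Every such $\phi$ lifts to a symplectomorphism $\Phi$ with $\wt\cF\circ\Phi=\phi\circ\cF$.
\end{thm}

\begin{proof}
Let $\Phi$ be a fiberwise symplectomorphism. Lemma \ref{le:desc}, applied to the components of $\wt\cF\circ\Phi$ and $\cF\circ\Phi^{-1}$, gives a diffeomorphism $\phi$ with $\wt\cF\circ\Phi=\phi\circ\cF$. So $\Phi$ preserves critical points. It also preserves their types, because the elliptic orbits are those that are isolated in their level sets. It takes narrow tori to narrow tori, and hence annuli into annuli. By Remark \ref{re:inv} the actions agree up to sign, and the normalization fixes the signs. This proves \eqref{eq:cond}.

Conversely, identify the two bases by $\phi$. The systems then have the same $\Se$, $\Sh$ and, by analyticity, the same germ $I$. Proposition \ref{pr:coord}, applied with a common $G$, gives the same coordinates $(h,\lambda)$ for both. Identify the neighborhoods of the orbits by the coordinates $(x,y,\lambda,\theta)$. We now have one momentum map $(H,\lambda)$ and two symplectic forms
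$$
\Omega=dI\wedge d\theta+\omega,\qquad\wt\Omega=dI\wedge d\theta+\wt\omega .
$$

By \eqref{eq:Icirc} and the equality $I_\circ=\wt I_\circ$, the function $g=\wt f-f$ satisfies \eqref{eq:zero}. Let $u$ be given by Proposition \ref{pr:key}. Then $\wt\omega-\omega-du\wedge dH$ is a closed form of the shape $(\alpha_1dx+\alpha_2dy)\wedge d\lambda$. Closedness means $\partial_y\alpha_1=\partial_x\alpha_2$, so this form equals $dv\wedge d\lambda$ for some germ $v(x,y,\lambda)$. Therefore
$$
\wt\Omega-\Omega=d(u\,dH+v\,d\lambda).
$$

For $t\in[0,1]$ the form $\Omega_t=(1-t)\Omega+t\wt\Omega$ has the shape \eqref{eq:Omega}, so it is symplectic by \eqref{eq:vol}. The Hamiltonian field of $I(\lambda)$ with respect to $\Omega_t$ is $\partial_\theta$, so $H$ and $\lambda$ commute. Let $X^t_H$, $X^t_\lambda$ be their Hamiltonian fields with respect to $\Omega_t$, and put
$$
Y_t=u\,X^t_H+v\,X^t_\lambda .
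$$
This field preserves $H$ and $\lambda$. It is tangent to the circle $\gamma_0$, on which $dH=0$, so its flow $\Phi_t$ exists near $\gamma_0$ for all $t\in[0,1]$. Since $i_{Y_t}\Omega_t=-(u\,dH+v\,d\lambda)$, we have
$$
\frac d{dt}\Phi_t^*\Omega_t=\Phi_t^*\bigl(d\,i_{Y_t}\Omega_t+\wt\Omega-\Omega\bigr)=0 .
$$
Thus $\Phi=\Phi_1$ preserves the momentum map and satisfies $\Phi^*\wt\Omega=\Omega$.
\end{proof}

\section{Semi-local classification of cuspidal tori}

Let $\cL_0\supset\gamma_0$ be a cuspidal torus. We work in a small saturated neighborhood of $\cL_0$, in which all fibers are compact and all critical points are close to $\gamma_0$. The components of the momentum map generate an action $\sigma^t$, $t\in\R^2$, on this neighborhood.

For $\xi\notin\Sigma$, the annulus $C_\xi$ lies in a Liouville torus, called \emph{wide}. On the wide tori choose cycles $\mu$, depending continuously on $\xi\notin\Sigma$, which form a homology basis together with the orbit of the circle action. Let $I_\mu=\frac1{2\pi}\oint_\mu\varkappa$, where $d\varkappa=\Omega$, be the corresponding action.

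By the Liouville theorem \cite[\S\S49--50]{Ar}, a regular fiber with actions $I_1,I_2$ is an orbit of $\sigma$ whose stabilizer is the \emph{period lattice}
\begin{equation}\label{eq:lattice}
2\pi\,(\Z\,\nabla I_1+\Z\,\nabla I_2)\subset\R^2 .
\end{equation}
Here the gradients are taken with respect to the components of the momentum map.

\begin{lemma}\label{le:ext}
Let $\Phi:U\to\wt U$ be a symplectomorphism between open subsets of two integrable systems with complete flows, and let $\wt\cF\circ\Phi=\cF$. Suppose that, for a dense set of $p\in U$, the orbits of $p$ and $\Phi(p)$ are Liouville tori which have the same period lattice and meet $U$ and $\wt U$, respectively, in connected sets. Then $\Phi$ extends to a symplectomorphism
$$
\bigcup_t\sigma^t(U)\longrightarrow\bigcup_t\wt\sigma^t(\wt U)
$$
which preserves the momentum map.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:equiv}
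\Phi(\sigma^tp)=\wt\sigma^t\Phi(p)\qquad\text{whenever }p\in U\text{ and }\sigma^tp\in U .
\end{equation}
For fixed $t$ such points $p$ form an open set, so by continuity we may take $p$ in the given dense set. Join $p$ to $\sigma^tp$ by a path lying in both $U$ and the orbit, and write it as $\sigma^{\tau(s)}p$, $s\in[0,1]$, with $\tau$ continuous and $\tau(0)=0$. The map $\Phi$ takes the generators of $\sigma$ to those of $\wt\sigma$, so $\Phi(\sigma^tp)=\wt\sigma^{\tau(1)}\Phi(p)$. The vector $t-\tau(1)$ is a period of $p$, hence of $\Phi(p)$. This proves \eqref{eq:equiv}.

By \eqref{eq:equiv}, the rule $\sigma^tp\mapsto\wt\sigma^t\Phi(p)$, $p\in U$, gives a well-defined map. On $\sigma^t(U)$ it equals $\wt\sigma^t\circ\Phi\circ\sigma^{-t}$, so it is analytic, symplectic and preserves the momentum map. The same construction applied to $\Phi^{-1}$ gives its inverse.
\end{proof}

\begin{thm}[{\cite[Theorem 6.2]{BGK}}]\label{th:torus}
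Two cuspidal tori $\cL_0$ and $\wt\cL_0$ have fiberwise symplectomorphic neighborhoods if and only if there is a diffeomorphism $\phi$ between the bases which satisfies \eqref{eq:cond} and
$$
I_\mu=\wt I_{\wt\mu}\circ\phi
$$
for some choice of the cycles $\mu,\wt\mu$ and of the additive constants in these two actions. Every such $\phi$ lifts to a fiberwise symplectomorphism.
\end{thm}

\begin{proof}
A fiberwise symplectomorphism induces a map $\phi$ satisfying \eqref{eq:cond}, by the proof of Theorem \ref{th:orbit}. Taking for $\wt\mu$ and $\wt\varkappa$ the images of $\mu$ and $\varkappa$, we get $I_\mu=\wt I_{\wt\mu}\circ\phi$.

Conversely, identify the bases by $\phi$. Theorem \ref{th:orbit} gives a symplectomorphism $\Phi:U\to\wt U=\Phi(U)$ preserving the momentum map, with $U$ as in \eqref{eq:U}. Let $\xi\notin\Sigma$; the points of $U$ lying over such $\xi$ are dense. The level set over $\xi$ in $U$ consists of $C_\xi$ and, for $\xi\in D$, an entire narrow torus. The map $\Phi$ takes the narrow torus onto the narrow torus, and therefore takes $C_\xi$ into the wide torus. So the Liouville tori over $\xi$ meet $U$ and $\wt U$ in connected sets. Corresponding tori have the same actions, namely $(I,I_\circ)$ or $(I,I_\mu)$, and hence the same period lattice \eqref{eq:lattice}. Thus Lemma \ref{le:ext} applies.

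It remains to check that the open invariant set $W=\bigcup_t\sigma^t(U)$ contains $\cL_0$. The set $\cL_0\setminus W$ is closed. It is also open in $\cL_0$, being a union of orbits of regular points. Since $\cL_0$ is connected and meets $W$, this set is empty. The same argument applies to $\wt\cL_0$. So the extension of $\Phi$ is a fiberwise symplectomorphism between neighborhoods of the two cuspidal tori.
\end{proof}

\begin{rem}
Taking $\phi=\mathrm{id}$ in Theorem \ref{th:orbit} gives the criterion of \cite[Theorems 5.4 and 5.5]{BGK}, in which each fiber is sent to itself. Theorem \ref{th:torus} also implies \cite[Theorem 6.1]{BGK}, which assumes a fiberwise diffeomorphism preserving the action integrals over all cycles in the fibers. Indeed, the necessity parts of our two proofs use only this property of $\Phi$, so such a diffeomorphism induces a map $\phi$ as in Theorem \ref{th:torus}.
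\end{rem}

\begin{thebibliography}{99}

\bibitem{Ar} V.\,I. Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed., Springer, 1989.

\bibitem{AVG} V.\,I. Arnold, S.\,M. Gusein-Zade, A.\,N. Varchenko, \emph{Singularities of Differentiable Maps}, Vols.~I, II, Birkh\"auser, 1985, 1988.

\bibitem{BGK} A. Bolsinov, L. Guglielmi, E. Kudryavtseva, \emph{Symplectic invariants for parabolic orbits and cusp singularities of integrable systems}, Phil. Trans. R. Soc. A \textbf{376} (2018), 20170424. Theorem numbers refer to arXiv:1802.09910.

\bibitem{CM} C. Christopher, P. Marde\v si\'c, \emph{The monodromy problem and the tangential center problem}, Funct. Anal. Appl. \textbf{44} (2010), 22--35.

\bibitem{CV} Y. Colin de Verdi\`ere, J. Vey, \emph{Le lemme de Morse isochore}, Topology \textbf{18} (1979), 283--293.

\bibitem{EG} K. Efstathiou, A. Giacobbe, \emph{The topology associated with cusp singular points}, Nonlinearity \textbf{25} (2012), 3409--3422.

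\bibitem{Fr} J.-P. Fran\c coise, \emph{Relative cohomology and volume forms}, Banach Center Publ. \textbf{20} (1988), 207--222.

\bibitem{Ga} M. Garay, \emph{An isochore versal deformation theorem}, Topology \textbf{43} (2004), 1081--1088.

\bibitem{GM} L. Gavrilov, H. Movasati, \emph{The infinitesimal 16th Hilbert problem in dimension zero}, Bull. Sci. Math. \textbf{131} (2007), 242--257.

\bibitem{GP} L. Gavrilov, F. Pakovich, \emph{Moments on Riemann surfaces and hyperelliptic Abelian integrals}, Comment. Math. Helv. \textbf{89} (2014), 125--155.

\bibitem{GR} R. Gunning, H. Rossi, \emph{Analytic Functions of Several Complex Variables}, Prentice-Hall, 1965.

\bibitem{Kal} V.\,V. Kalashnikov, \emph{Typical integrable Hamiltonian systems on a four-dimensional symplectic manifold}, Izv. Math. \textbf{62} (1998), 261--285.

\bibitem{K} E. Kudryavtseva, \emph{Symplectic classification for universal unfoldings of $A_n$ singularities in integrable systems}, arXiv:2505.12169.

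\bibitem{KM1} E. Kudryavtseva, N. Martynchuk, \emph{Existence of a smooth Hamiltonian circle action near parabolic orbits and cuspidal tori}, Regul. Chaotic Dyn. \textbf{26} (2021), 732--741.

\bibitem{KM2} E. Kudryavtseva, N. Martynchuk, \emph{$C^\infty$ symplectic invariants of parabolic orbits and flaps in integrable Hamiltonian systems}, arXiv:2110.13758.

\bibitem{MV} N. Martynchuk, S. V\~u Ng\d{o}c, \emph{On the symplectic geometry of $A_k$ singularities}, arXiv:2305.01814.

\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{VG} A.\,N. Varchenko, A.\,B. Givental, \emph{Mapping of periods and intersection form}, Funct. Anal. Appl. \textbf{16} (1982), 83--93.

\bibitem{Z} N.\,T. Zung, \emph{A note on degenerate corank-one singularities of integrable Hamiltonian systems}, Comment. Math. Helv. \textbf{75} (2000), 271--283.

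\end{thebibliography}

\end{document}
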